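\documentclass[10pt]{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb, fullpage, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fS}{\mathfrak{S}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{A Short Proof of Rice's Bound for Intersective Polynomial Differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rice proved that a subset of $\{1,\dots,N\}$ whose nonzero differences avoid the values of an intersective polynomial $h$ of degree $k\geq 2$ has density $O_{h,c}((\log N)^{-c\log\log\log\log N})$ whenever $c<1/\log((k^2+k)/2)$. We give a short proof of the stronger bound $O_h(\exp(-(\log N)^{1/(9k^2)}))$. Building on recent work on squares and cubes, we write down one weighted exponential sum over the values of $h$ and check that its real part is nearly nonnegative. The argument has no iteration, auxiliary polynomials, sieve, or square root cancellation, and the only estimates it quotes are the classical ones of Weyl and Hua. In a final section we use Weil's bound to raise the exponent to $1/2$, and we treat sums of two polynomials.
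\end{abstract}
\maketitle
\setlength{\parskip}{5pt}

\section{Introduction}

\subsection{Background}
Write $[1,N]=\{1,\dots,N\}$. Furstenberg \cite{Furst} and S\'ark\"ozy \cite{Sark}, answering a question of Lov\'asz, showed that a set $A\subseteq[1,N]$ without nonzero square differences has $|A|=o(N)$. A nonzero $h\in\Z[x]$ is called \textit{intersective} if it has a root modulo every natural number. The sets $q\N$ show that no other nonzero polynomial can take the place of $x^2$, and the work of Kamae and Mend\`es France \cite{KMF} shows that every intersective one can.

\subsection{Improvements and extensions}
For squares, Pintz, Steiger, and Szemer\'edi \cite{PSS} obtained
\begin{equation}\label{ricebound}
\frac{|A|}{N}\ll(\log N)^{-c\log\log\log\log N}.
\end{equation}
After extensions to monomials \cite{BPPS} and to quadratics \cite{HLR}, Rice \cite[Theorem 1.1]{Rice} proved \eqref{ricebound} for every intersective $h$ of degree $k\geq2$ and every $c<1/\log((k^2+k)/2)$. His proof combines a double iteration with a sieve adapted to $h'$, Weil's bound, Vinogradov's mean value theorem, and a lemma on sums of rationals.

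Three later arguments cover all such $h$. Arala \cite{Arala} reached $(\log N)^{-c\log\log\log N}$ through the additive energy bound of Bloom and Maynard \cite{BM}. Adajar et al.\ \cite{Adajar} reached $\exp(-c(\log N)^{\mu})$ for each $\mu<1/2$ through the level-$d$ inequality of Green and Sawhney \cite{GS}, which rests on global hypercontractivity. A preprint of OpenAI \cite{OAI} claims a power saving, using reflection-positive multilinear forms. All four arguments pass repeatedly to subprogressions, so each must control the auxiliary polynomials of Lucier \cite{Lucier} uniformly.

The \textit{van der Corput method}, which goes back to \cite{KMF}, seeks instead a nearly nonnegative cosine sum whose frequencies are forbidden differences. It gave logarithmic bounds for squares \cite{Slij} and odd polynomials \cite{NS}, and a power saving for shifted primes \cite{Green}. With signed coefficients, Fan and Lott \cite{FL} recently obtained $\exp(-c\sqrt{\log N\log\log N})$ for squares, and Fan, Lott, Magyar, Matolcsi, and Ruzsa \cite{FLMMR} obtained a power saving for cubes.

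\subsection{Main results}
Our purpose is to give a simple proof of the following statement.

\begin{theorem}\label{main1}
Let $h\in\Z[x]$ be intersective of degree $k\geq2$. If no two distinct elements of $A\subseteq[1,N]$ have their difference in $h(\N)$, then
$$\frac{|A|}{N}\ll_h\exp\left(-(\log N)^{1/(9k^2)}\right).$$
In particular, \eqref{ricebound} holds for every $c>0$, with an implied constant depending on $h$ and $c$.
\end{theorem}

The closest earlier works are \cite{FL} and \cite{FLMMR}, and the framework below is theirs. Slowly decaying multiplicative coefficients, the exponential cutoff, and the device of placing both major arc factors in the sector $|\arg\zeta|\leq\pi/4$ appear in \cite{FL}. Truncated series of Ramanujan sums, the factorization \eqref{factor}, and the treatment of the arcs in Section \ref{expest} appear for $x^3$ in \cite{FLMMR}. Those papers use special properties of the complete sums: square root cancellation for $x^2$, and realness for $x^3$.

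Two observations let us do without such properties. First, if the weight is centered at a root of $h$ modulo $N!$, then a comparison of denominators gives the local estimate \eqref{local} at every prime, regardless of repeated roots or common factors of the coefficients. Second, a dichotomy on the number of primes in a denominator lets the plain coefficients $t^{-s}$ work with \textit{any} power saving in the complete sums.

The proof of Theorem \ref{main1} ends with Section \ref{expest}. In Section \ref{extra} we add Weil's bound and obtain the following, whose second part gives \cite[Theorem 1.2]{Rice} with exponent $1/2$ in all degrees.

\begin{theorem}\label{main2}
Let $g,h\in\Z[x]$ be intersective and let $A\subseteq[1,N]$. The bound
$$\frac{|A|}{N}\ll\exp\left(-c\sqrt{\log N}\right)$$
holds in each of the following cases, with $c>0$ and the implied constant depending only on the polynomials involved:
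\begin{enumerate}[(i)]
\item $\deg h\geq2$ and $(A-A)\cap h(\N)\subseteq\{0\}$;
\item $(A-A)\cap(g(\N)+h(\N))\subseteq\{0\}$.
\end{enumerate}
\end{theorem}

\subsection{Lower bounds and limitations}
Improving a construction of Ruzsa \cite{Ruzsa}, Krachun \cite{Krachun} found square-difference-free sets of size $\gg N^{0.752}$. Our upper bounds are weaker than the power saving claimed in \cite{OAI}, and the contribution here is the proof. For squares, the van der Corput method cannot go beyond $\exp(-C\sqrt{\log N\log\log N})$, by \cite{FL}.

\section{Preliminaries}

\subsection{Notation and two classical estimates}
We write $e(x)=\exp(2\pi ix)$, and $\E_nP(n)$ for the average of a periodic function $P:\Z\to\C$ over a period. The letter $p$ always denotes a prime. In the next two lemmas, $k\geq2$ and $\epsilon>0$.

\begin{lemma}[Weyl; Lemma 2.4 of \cite{Vaughan}]\label{weyl}
Let $f\in\R[x]$ have degree $k$ and leading coefficient within $q^{-2}$ of a reduced fraction $a/q$. For $X\geq1$,
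$$\sum_{1\leq n\leq X}e(f(n))\ll_{k,\epsilon}X^{1+\epsilon}\left(q^{-1}+X^{-1}+qX^{-k}\right)^{2^{1-k}}.$$
\end{lemma}

\begin{lemma}[Hua; Theorem 7.1 of \cite{Vaughan}]\label{hua}
Let $f\in\Q[x]$ have degree at most $k$ and $f(0)\in\Z$. If $d$ is the least common denominator of its coefficients, then $\E_ne(f(n))\ll_{k,\epsilon}d^{-1/k+\epsilon}$.
\end{lemma}

The Ramanujan sum $c_t(n)=\sum_{1\leq u\leq t,\,(u,t)=1}e(un/t)$ is real and multiplicative in $t$, with $c_1=1$ and
\begin{equation}\label{ram}
c_{p^j}(n)=p^j1_{p^j\mid n}-p^{j-1}1_{p^{j-1}\mid n}\qquad(j\geq1).
\end{equation}

\subsection{The weighted sum}
Fix $h$ as in Theorem \ref{main1}. Since $A-A$ is symmetric, we may assume that the leading coefficient $b$ of $h$ is positive. From now on constants may depend on $h$, and $N$ is large in terms of $h$. Put
$$M=(N/b)^{1/k},\qquad Q=M^{1/3},\qquad R=Q^{2^{-k-1}},$$
$$\kappa=\frac1{3k},\qquad s=(\log N)^{-\kappa},\qquad\eta=\exp\left(-(\log N)^{\kappa^2}\right).$$
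Thus $\log R\gg\log N$ and $1/R\leq\eta$, and our goal is $|A|\ll\eta N$.

Choose an integer $z$ with $N!\mid h(z)$. This is the only use of intersectivity, and no estimate will depend on the choice. Define
$$w(n)=\sum_{t\leq R}\frac{c_t(n-z)}{t^s},\qquad S(\alpha)=\frac1M\sum_{n=1}^{\infty}w(n)\exp\left(-(n/M)^k\right)e(h(n)\alpha).$$
The function $w$ is a linear combination of at most $R^2$ characters $e(\xi n)$, with coefficients of modulus at most $1$. In particular $|w(n)|\leq R^2$.

\subsection{Major and minor arcs}
We call $\alpha\in\R$ \textit{major} if
\begin{equation}\label{major}
\alpha=a/q+\beta\quad\text{with}\quad a\in\Z,\quad q\in\N,\quad q\leq bQ,\quad|\beta|\leq Q/N,
\end{equation}
and \textit{minor} otherwise. The fraction need not be reduced. At major points $S$ will be approximated by a product of two factors. The arithmetic factor is
$$\fS(a/q)=\sum_{t\leq R}\frac{\Delta_t}{t^s},\qquad\text{where}\quad\Delta_t=\Delta_t(a/q)=\E_n\,c_t(n)\,e\left(\frac{a\,h(z+n)}{q}\right).$$
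We have $\fS(0)=1$, because $c_t$ has mean zero for $t>1$. The analytic factor is
\begin{equation}\label{I}
I(\beta)=\int_0^\infty\exp\left(-(1-2\pi iN\beta)y^k\right)dy=\Gamma(1+1/k)\,(1-2\pi iN\beta)^{-1/k},
\end{equation}
with the principal branch. As $k\geq2$, it has modulus at most $1$ and lies in the sector
$$\Sigma=\{0\}\cup\{\zeta\in\C\setminus\{0\}:|\arg\zeta|\leq\pi/4\}.$$

\section{The van der Corput Method: Proof of Theorem \ref{main1}}

\subsection{Overview of the argument}
We show that $\Re S\geq-O(\eta)$ everywhere, and then integrate once. To see why $w$ helps, consider the frequency $a/p$. The weight $1+p^{-s}c_p(n-z)$ is a mixture of the uniform distribution modulo $p$ and the point mass at $z$. It turns the complete sum $G=\E_ne(ah(n)/p)$ into
$$p^{-s}+(1-p^{-s})G,$$
which is close to the positive real axis. A general denominator gives a product of similar factors. If there are few factors then the product stays in $\Sigma$, and if there are many then it is negligible.

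\subsection{Reduction to two key lemmas}
The first lemma is the arithmetic statement just described. The second is a routine application of the circle method.

\begin{lemma}\label{sector}
For all $a\in\Z$ and $q\in[1,N]$, the number $\fS(a/q)$ lies within $O(\eta)$ of $\Sigma$.
\end{lemma}

\begin{lemma}\label{circle}
If $\alpha$ is as in \eqref{major}, then $S(\alpha)=\fS(a/q)I(\beta)+O(1/R)$. If $\alpha$ is minor, then $S(\alpha)\ll1/R$.
\end{lemma}

\subsection{Proof of Theorem \ref{main1}}\label{deduce}
A product of two elements of $\Sigma$ has nonnegative real part. The two lemmas therefore give a constant $C>0$ such that
\begin{equation}\label{positive}
\Re S(\alpha)+C\eta\geq0\qquad\text{for all }\alpha\in\R.
\end{equation}
Let $\widehat A(\alpha)=\sum_{x\in A}e(-x\alpha)$. The integral $\int_{-1/2}^{1/2}|\widehat A(\alpha)|^2e(h(n)\alpha)\,d\alpha$ counts the pairs in $A$ with difference $h(n)$. It vanishes except for the at most $k$ values of $n\in\N$ with $h(n)=0$, where it equals $|A|$. Hence
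$$\int_{-1/2}^{1/2}|\widehat A(\alpha)|^2\left(\Re S(\alpha)+C\eta\right)d\alpha\leq\left(\frac{kR^2}{M}+C\eta\right)|A|\ll\eta|A|.$$
The integrand is nonnegative by \eqref{positive}. For $|\alpha|\leq1/(10N)$ we have $|\widehat A(\alpha)|\geq|A|/2$, and Lemma \ref{circle} and \eqref{I} give $\Re S(\alpha)=\Re I(\alpha)+O(1/R)\gg1$. So the integral is $\gg|A|^2/N$, and $|A|\ll\eta N$. \qed

\subsection{The arithmetic factor: Proof of Lemma \ref{sector}}\label{arith}
Write $a/q\equiv\sum_p\alpha_p\pmod1$, where $\alpha_p=0$ for $p\nmid q$, and otherwise the denominator of $\alpha_p$ is a power of $p$ dividing $q$. Set
$$f_p(x)=\alpha_ph(z+x),\qquad G_{p,j}=\E_n\,e\left(f_p(p^jn)\right)\quad(j\geq0),\qquad G_{p,-1}=0.$$
For $t=\prod_pp^{j_p}$, the Chinese Remainder Theorem and \eqref{ram} give
\begin{equation}\label{factor}
\Delta_t=\prod_p\E_n\,c_{p^{j_p}}(n)\,e(f_p(n))=\prod_p\left(G_{p,j_p}-G_{p,j_p-1}\right).
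\end{equation}

\noindent\textit{Step 1: a single prime.} Since $q\mid h(z)$, the constant term of $f_p$ is an integer. So there is a least $\ell=\ell_p\geq0$ with $f_p(p^\ell x)\in\Z[x]$, and $G_{p,j}=1$ for all $j\geq\ell$. Now let $0\leq j<\ell$, and let $p^m$ be the least common denominator of the coefficients of $f_p(p^jx)$. Replacing $x$ by $p^mx$ clears every denominator, so $m\geq\ell-j$. As $2\kappa<1/k$, Lemma \ref{hua} yields
\begin{equation}\label{local}
G_{p,\ell-r}\ll p^{-2\kappa r}\qquad(1\leq r\leq\ell).
\end{equation}
It follows that
\begin{equation}\label{abs}
\sum_{j\geq0}|G_{p,j}-G_{p,j-1}|\leq1+2\sum_{r=1}^{\ell}|G_{p,\ell-r}|=1+O(p^{-2\kappa}).
\end{equation}
Summing by parts, and then using \eqref{local} with $1-p^{-s}\leq s\log p$ and $s\leq\kappa/2$, we also find
\begin{equation}\label{Tp}
T_p:=\sum_{j\geq0}\frac{G_{p,j}-G_{p,j-1}}{p^{js}}=p^{-\ell s}\left(1+(1-p^{-s})\sum_{r=1}^{\ell}p^{rs}G_{p,\ell-r}\right)=p^{-\ell s}\left(1+O(sp^{-\kappa})\right).
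\end{equation}

\noindent\textit{Step 2: removing the truncation.} Let $\cP=\{p:\ell_p\geq1\}$ and $\omega=|\cP|$. These primes divide $q$, so $\omega\ll\log N$. For fixed $0<\sigma<1$ we have the trivial bound
\begin{equation}\label{trivial}
\sum_{p\in\cP}p^{-\sigma}\leq\sum_{n\leq\omega}n^{-\sigma}\ll_\sigma\omega^{1-\sigma}.
\end{equation}
By \eqref{factor}, $\Delta_t=0$ unless $t$ divides $\prod_{p\in\cP}p^{\ell_p}$, and
$$T:=\sum_{t\geq1}\frac{\Delta_t}{t^s}=\prod_{p\in\cP}T_p.$$
The sum of $|\Delta_t|$ factors in the same way, so \eqref{abs} and \eqref{trivial} give
\begin{equation}\label{tail}
|\fS(a/q)-T|\leq R^{-s}\sum_{t\geq1}|\Delta_t|\leq\exp\left(-s\log R+O(\omega^{1-2\kappa})\right)\ll\eta,
\end{equation}
because $s\log R\gg(\log N)^{1-\kappa}$. It remains to show that $T$ is within $O(\eta)$ of $\Sigma$.

\noindent\textit{Step 3: few primes or many.} If $\omega\leq s^{-1-\kappa}$, then \eqref{Tp} and \eqref{trivial} give
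$$|\arg T|\ll s\sum_{p\in\cP}p^{-\kappa}\ll s\,\omega^{1-\kappa}\leq s^{\kappa^2}.$$
This tends to $0$ as $N\to\infty$, so $T\in\Sigma$.

Suppose instead that $\omega>s^{-1-\kappa}$. For $p\in\cP$, \eqref{Tp} gives $|T_p|\leq\exp(-s\log p+O(s))$. This is always $O(1)$, and it is at most $\exp(-s)$ once $p$ exceeds a constant. Therefore
$$|T|\ll\exp(-s\omega)\leq\exp(-s^{-\kappa})=\eta,$$
and $T$ is within $O(\eta)$ of $0\in\Sigma$. \qed

\section{Exponential Sum Estimates: Proof of Lemma \ref{circle}}\label{expest}

Let $F_\beta(y)=\exp(-(1-2\pi iN\beta)y^k)$ be the integrand in \eqref{I}. For any bounded sequence $P$, partial summation gives
\begin{equation}\label{parts}
\sum_{n=1}^\infty P(n)F_\beta(n/M)=-\int_0^\infty\Big(\sum_{1\leq n\leq My}P(n)\Big)F_\beta'(y)\,dy.
\end{equation}

\subsection{Major arcs}
Let $\alpha$ be as in \eqref{major}. Since $h(n)=N(n/M)^k+O(n^{k-1})$, replacing $e(h(n)\beta)$ by $e(N\beta(n/M)^k)$ changes $S(\alpha)$ by
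$$\ll\frac{R^2|\beta|}{M}\sum_{n=1}^\infty n^{k-1}\exp\left(-(n/M)^k\right)\ll\frac{R^2Q}{M}.$$
After this replacement, $S(\alpha)$ becomes
$$\frac1M\sum_{t\leq R}t^{-s}\sum_{n=1}^\infty P_t(n)F_\beta(n/M),\qquad\text{where}\quad P_t(n)=c_t(n-z)\,e(ah(n)/q).$$
The sequence $P_t$ has period $tq$, mean $\Delta_t$, and modulus at most $t$. Thus $\sum_{1\leq n\leq My}P_t(n)=\Delta_tMy+O(R^2Q)$ for all $y\geq0$. We insert this in \eqref{parts} and use
$$-\int_0^\infty yF_\beta'(y)\,dy=I(\beta),\qquad\int_0^\infty|F_\beta'(y)|\,dy=|1-2\pi iN\beta|\ll Q.$$
Summing over $t$ gives $S(\alpha)=\fS(a/q)I(\beta)+O(R^3Q^2/M)$, and $R^3Q^2/M=R^3/Q\leq1/R$.

\subsection{Minor arcs}
Let $\alpha$ be minor. The pigeonhole principle gives a reduced fraction $a/q$ with $q\leq M^k/Q$ and $|b\alpha-a/q|\leq Q/(qM^k)\leq q^{-2}$. Then $|\alpha-a/(bq)|\leq Q/N$, which forces $q>Q$.

For any real $\xi$, the polynomial $\alpha h(x)+\xi x$ has leading coefficient $b\alpha$, as $k\geq2$. Apply Lemma \ref{weyl} with $\epsilon=2^{-k-1}/3$, so that $M^\epsilon=R$. Since $Q^{2^{1-k}}=R^4$ and $k2^{1-k}\leq1$, we obtain
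$$\sum_{1\leq n\leq My}e(\alpha h(n)+\xi n)\ll(My)^{1+\epsilon}\left(\frac{1+y^{-1}+y^{-k}}{Q}\right)^{2^{1-k}}\ll\frac{M(1+y)^2}{R^3}$$
for all $y>0$, the sum being empty when $My<1$. By \eqref{parts} with $\beta=0$, each of the at most $R^2$ characters in $w$ contributes $O(R^{-3})$ to $S(\alpha)$. This proves Lemma \ref{circle} and completes the proof of Theorem \ref{main1}. \qed

\section{Square Root Cancellation: Proof of Theorem \ref{main2}}\label{extra}

\subsection{One polynomial}
We keep the same construction, but take $s=\theta/\sqrt{\log N}$ for a small constant $\theta\in(0,1)$ to be chosen. The proof of Lemma \ref{circle} used only $s\geq0$, and Section \ref{deduce} used only the two lemmas and $\eta\geq1/R$. For part (i) it therefore suffices to prove Lemma \ref{sector} with $\eta=\exp(-c\sqrt{\log N})$.

In the notation of Section \ref{arith}, we claim that $G_{p,j}\ll p^{-1/2}$ for $0\leq j<\ell$. We may assume $p>k$. Write $f_p(p^jx)=\phi(x)/p^m$, where $m\geq1$ and $\phi\in\Z[x]$ is nonconstant modulo $p$. If $m=1$, the claim is Weil's bound \cite{Weil}, which states that $|\E_ne(\phi(n)/p)|\leq(k-1)p^{-1/2}$ for such $\phi$ of degree at most $k<p$. If $m\geq2$, replace $n$ by $n+p^{m-1}u$ and average over $u$. Only those $n$ with $p\mid\phi'(n)$ survive, so $|G_{p,j}|\leq(k-1)/p$.

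Using the claim for $r\leq3k$ and \eqref{local} for $r>3k$, we improve the right side of \eqref{abs} to $1+O(p^{-1/2})$, and \eqref{Tp} to
$$T_p=p^{-\ell s}\left(1+O\left(sp^{3ks-1/2}\log p\right)\right).$$
Split $\cP$ at $\log N$. Since $(\log N)^{3ks}\ll1$, Chebyshev's estimate $\sum_{p\leq x}\log p\ll x$ gives
$$\sum_{p\in\cP}p^{3ks-1/2}\log p\ll\sum_{p\leq\log N}\frac{\log p}{\sqrt p}+\frac{\log q}{\sqrt{\log N}}\ll\sqrt{\log N}.$$
These implied constants do not depend on $\theta$. Hence $|\arg T|\ll\theta$, and we fix $\theta$ small enough that $T\in\Sigma$. Finally, $\omega!\leq q\leq N$ implies $\omega=o(\log N)$, so \eqref{tail} becomes
$$|\fS(a/q)-T|\leq\exp\left(-s\log R+O(\sqrt\omega)\right)\leq\exp\left(-c\sqrt{\log N}\right).$$
This proves part (i). \qed

\subsection{Sums of two polynomials}
Part (ii) follows by applying part (i) to the polynomial $H$ below, which is built by the usual primitive element argument. Recall that a nonzero integer polynomial is intersective exactly when it has a root in the $p$-adic integers $\Z_p$ for every $p$.

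\begin{proposition}
For any intersective $g,h\in\Z[x]$, there is an intersective $H\in\Z[x]$ with $\deg H\geq2$ and $H(\N)\subseteq g(\N)+h(\N)$.
\end{proposition}

\begin{proof}
Let $\xi$ and $\zeta$ range over the distinct complex roots of $g$ and $h$, respectively, and choose $\lambda\in\Z$ so that the numbers $\xi+\lambda\zeta$ are all different. Let $U,V$ be the Lagrange interpolation polynomials with $U(\xi+\lambda\zeta)=\xi$ and $V(\xi+\lambda\zeta)=\zeta$. By uniqueness they are Galois invariant, so $DU,DV\in\Z[x]$ for some $D\in\N$.

For each $p$, choose roots $\xi_p,\zeta_p\in\Z_p$ of $g,h$, and put $x_p=\xi_p+\lambda\zeta_p$. Embedding $\Q(\xi_p,\zeta_p)$ in $\C$ shows that $U(x_p)=\xi_p$ and $V(x_p)=\zeta_p$. The Chinese Remainder Theorem gives $r\in\Z$ with $y_p=(x_p-r)/D\in\Z_p$ for all $p$. Taylor expansion at $x_p$ shows that
$$u(y):=U(r+Dy)=U\left(x_p+D(y-y_p)\right)$$
lies in $\Z_p[y]$ for every $p$, and hence in $\Z[y]$. The same holds for $v(y):=V(r+Dy)$.

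Let $W\in\Z[y]$ be a nonzero constant multiple of $\prod_{\xi,\zeta}(r+Dy-\xi-\lambda\zeta)\in\Q[y]$. It is nonconstant and vanishes at every $y_p$. For $m,m'\in\N$, the polynomial
$$H_0=g\left(u+W^{2m}\right)+h\left(v+W^{2m'}\right)$$
satisfies $H_0(y_p)=g(\xi_p)+h(\zeta_p)=0$ for all $p$. If we take $m$ large, and then $m'$ large in terms of $m$, both inner polynomials have positive leading coefficient and $\deg H_0\geq2$. Then $H(y)=H_0(y+n_0)$ has the required properties for a sufficiently large integer $n_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adajar} C. F. E. Adajar, R. Agrawal, M. Rai Choudhuri, C. Y. Chuah, S. Fan, S. Hegde, A. Lott, K. Nandakumar, N. R. Ponagandla, \textit{Extensions of the Furstenberg-S\'ark\"ozy theorem via the arithmetic level-$d$ inequality}, arXiv:2605.16216.

\bibitem{Arala} N. Arala, \textit{A maximal extension of the Bloom-Maynard bound for sets without square differences}, Funct. Approx. Comment. Math. 71 (2024), 271--296.

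\bibitem{BPPS} A. Balog, J. Pelik\'an, J. Pintz, E. Szemer\'edi, \textit{Difference sets without $\kappa$th powers}, Acta Math. Hungar. 65 (1994), 165--187.

\bibitem{BM} T. F. Bloom, J. Maynard, \textit{A new upper bound for sets with no square differences}, Compos. Math. 158 (2022), 1777--1798.

\bibitem{FL} S. Fan, A. Lott, \textit{The optimal van der Corput property for squares}, arXiv:2610.07765.

\bibitem{FLMMR} S. Fan, A. Lott, \'A. Magyar, M. Matolcsi, I. Z. Ruzsa, \textit{On the van der Corput property for cubes}, arXiv:2611.05267.

\bibitem{Furst} H. Furstenberg, \textit{Ergodic behavior of diagonal measures and a theorem of Szemer\'edi on arithmetic progressions}, J. Analyse Math. 31 (1977), 204--256.

\bibitem{Green} B. Green, \textit{On S\'ark\"ozy's theorem for shifted primes}, J. Amer. Math. Soc. 37 (2024), 1121--1201.

\bibitem{GS} B. Green, M. Sawhney, \textit{New bounds for the Furstenberg-S\'ark\"ozy theorem}, arXiv:2411.17448.

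\bibitem{HLR} M. Hamel, N. Lyall, A. Rice, \textit{Improved bounds on S\'ark\"ozy's theorem for quadratic polynomials}, arXiv:1111.5786.

\bibitem{KMF} T. Kamae, M. Mend\`es France, \textit{Van der Corput's difference theorem}, Israel J. Math. 31 (1978), 335--342.

\bibitem{Krachun} D. Krachun, \textit{Square-difference-free sets beyond the three-quarter barrier}, arXiv:2608.01325.

\bibitem{Lucier} J. Lucier, \textit{Intersective sets given by a polynomial}, Acta Arith. 123 (2006), 57--95.

\bibitem{NS} M. Nin\v{c}evi\'c, S. Slijep\v{c}evi\'c, \textit{Positive exponential sums and odd polynomials}, arXiv:1301.3655.

\bibitem{OAI} OpenAI, \textit{A power saving for intersective polynomial differences with an exponent depending only on the degree}, preprint, October 2026, \texttt{github.com/openai/math}.

\bibitem{PSS} J. Pintz, W. L. Steiger, E. Szemer\'edi, \textit{On sets of natural numbers whose difference set contains no squares}, J. London Math. Soc. (2) 37 (1988), 219--231.

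\bibitem{Rice} A. Rice, \textit{A maximal extension of the best-known bounds for the Furstenberg-S\'ark\"ozy theorem}, Acta Arith. 187 (2019), 1--41; arXiv:1612.01760.

\bibitem{Ruzsa} I. Z. Ruzsa, \textit{Difference sets without squares}, Period. Math. Hungar. 15 (1984), 205--209.

\bibitem{Sark} A. S\'ark\"ozy, \textit{On difference sets of sequences of integers I}, Acta Math. Acad. Sci. Hungar. 31 (1978), 125--149.

\bibitem{Slij} S. Slijep\v{c}evi\'c, \textit{On van der Corput property of squares}, Glas. Mat. Ser. III 45 (2010).

\bibitem{Vaughan} R. C. Vaughan, \textit{The Hardy-Littlewood Method}, 2nd ed., Cambridge University Press, 1997.

\bibitem{Weil} A. Weil, \textit{On some exponential sums}, Proc. Nat. Acad. Sci. U.S.A. 34 (1948), 204--207.

\end{thebibliography}
\end{document}
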